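\documentclass{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Span{\operatorname{span}}

\title{The crossing number of an almost alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams et al.\ asked in 1992 whether an almost alternating diagram can realize the crossing number of its link. We show that it can, and we construct such knot diagrams with every number of crossings from thirteen on. We also prove a version of the first two Tait conjectures. If the dealternator of a prime almost alternating diagram satisfies a connectivity condition, then the diagram is within one crossing of minimal, it is minimal among almost alternating diagrams, and its writhe is determined by the link. The condition holds exactly when the diagram attains Kidwell's bound on the degree of the Kauffman polynomial.
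\end{abstract}

\maketitle

\section{Introduction}

The {\em crossing number} $c(L)$ of a link $L$ is the least number of crossings in a diagram of $L$, and a diagram attaining it is {\em minimal}. Kauffman \cite{Kau87}, Murasugi \cite{Mur87}, and Thistlethwaite \cite{Thi87} used the Jones polynomial $V_L(t)$ to prove Tait's conjecture that reduced alternating diagrams are minimal. The result was extended to adequate diagrams in \cite{LT88, Thi88b}. Outside that class, crossing numbers are known for special families, including Montesinos links \cite{LT88}, torus links \cite{Mur91}, and certain satellites \cite{KL23, KM23}.

Changing one crossing of an alternating diagram produces an {\em almost alternating diagram}, and the changed crossing is its {\em dealternator}. An {\em almost alternating link} is a non-alternating link with such a diagram. Adams et al.\ \cite{Adams} introduced these links and asked whether an almost alternating diagram can be minimal. Stoimenow \cite{Sto02} gave examples that partially answer questions of Adams on almost alternating knots, and Lowrance and Spyropoulos \cite{LS17} record the question above as open.

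The usual tests for minimality fail on these diagrams. An almost alternating diagram with $c$ crossings of a non-alternating link is neither $A$-adequate nor $B$-adequate, and the span of its Jones polynomial is at most $c-3$ \cite{Adams}. Dasbach and Lowrance \cite{DL18} and Lowrance and Spyropoulos \cite{LS17} determined when the span equals $c-3$. Even then, the span shows only that $c(L)\geq c-2$. Our first theorem answers the question of Adams et al.

\begin{theorem}
\label{theorem:Minimal}
For every $c\geq 13$, there is an almost alternating knot that has a minimal almost alternating diagram with $c$ crossings. Moreover, there is a thirteen crossing tangle whose substitution for any crossing of any prime, reduced, alternating diagram yields a minimal almost alternating diagram of an almost alternating link.
\end{theorem}

Our second theorem concerns general almost alternating diagrams. Let $G$ and $\overline{G}$ be the checkerboard graphs of such a diagram, and let $e$ be the edge of $G$ at the dealternator. Define $\kappa$ to be the largest number of internally disjoint paths in $G-e$ between the ends of $e$, and define $\overline{\kappa}$ in the same way from $\overline{G}$. The terms prime and strongly reduced are recalled in Section \ref{section:Background}.

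\begin{theorem}
\label{theorem:Tait}
Let $D$ be a prime, strongly reduced, almost alternating diagram of a link $L$. Suppose that $D$ has $c$ crossings and that $\max\{\kappa,\overline{\kappa}\}\geq 3$. Then $L$ is almost alternating, and the following statements hold.
\begin{enumerate}
\item The crossing number of $L$ is either $c-1$ or $c$.
\item Every almost alternating diagram of $L$ has at least $c$ crossings.
\item For a fixed orientation of $L$, all almost alternating diagrams of $L$ with $c$ crossings have the same writhe.
\end{enumerate}
\end{theorem}

Both values in part (1) occur, by Example \ref{example:Pretzel} and Theorem \ref{theorem:Minimal}. The hypothesis on $\kappa$ and $\overline{\kappa}$ holds, for instance, whenever $G$ is simple and $3$-connected and none of the four regions at the dealternator is a triangle (Lemma \ref{lemma:Triangle}). It does not require the Jones polynomial to have span $c-3$, so part (2) also settles cases left undecided in \cite[Theorem 3.3]{LS17}. We do not decide between $c-1$ and $c$ for every diagram in Theorem \ref{theorem:Tait}, and we obtain no new crossing number bound when $\kappa$ and $\overline{\kappa}$ are both at most two.

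The proofs use the two-variable Kauffman polynomial. Kidwell \cite{Kid87} and Thistlethwaite \cite{Thi88a} bounded its $z$-degree in terms of the longest bridge in a diagram. For the diagrams above the bound is $c-3$, and Theorem \ref{theorem:Degree} shows that it is attained if and only if $\max\{\kappa,\overline{\kappa}\}\geq 3$. The $z$-degree was used to find crossing numbers in \cite{LT88} and recently in \cite{GKL26}. It was computed for diagrams with one non-alternating twist region of at least two crossings by Lee \cite{Lee17}; see also \cite{AS20}.

To gain the last crossing, we show that a smaller diagram would be $A$-adequate or $B$-adequate. A similar strategy, with the colored Jones polynomial, is due to Kalfagianni and Lee \cite{KL23}. We exclude one case using the extreme coefficients of the Jones polynomial from \cite{DL18}. For the other case we refine Thistlethwaite's idea \cite{Thi88b} of testing adequacy on an extreme line of the Kauffman polynomial. We compute the relevant line and find that the state graph of the smaller diagram would be a loopless planar graph with no proper $4$-coloring.

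Section \ref{section:Background} collects the facts we need about the Kauffman polynomial and checkerboard graphs. Section \ref{section:Degree} contains the proofs of Theorems \ref{theorem:Degree} and \ref{theorem:Tait}. In Section \ref{section:Minimal}, we give a criterion for minimality and deduce Theorem \ref{theorem:Minimal}.

\section{The Kauffman polynomial of an adequate link}
\label{section:Background}

In this section, we review results of Kidwell and Thistlethwaite and set up notation for almost alternating diagrams.

Kauffman \cite{Kau90} assigned to each unoriented link diagram $D$ a Laurent polynomial $\Lambda_D(a,z)$. It is invariant under Reidemeister 2 and 3 moves and is determined by the following rules.
\begin{enumerate}
\item The crossingless circle has $\Lambda=1$.
\item A positive curl multiplies $\Lambda$ by $a$, and a negative curl multiplies it by $a^{-1}$.
\item If $D^\times$, $D_A$, and $D_B$ are obtained from $D$ by changing, $A$-resolving, and $B$-resolving one crossing, then
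\begin{equation}
\label{equation:Skein}
\Lambda_D+\Lambda_{D^\times}=z(\Lambda_{D_A}+\Lambda_{D_B}).
\end{equation}
\end{enumerate}
The {\em Kauffman polynomial} $a^{-w(D)}\Lambda_D$, where $w(D)$ is the writhe, is an invariant of oriented links. We use the following standard properties; see \cite{Lic97}. The polynomial $\Lambda$ is multiplicative under connected sum, and a split union introduces a further factor
$$\delta=(a+a^{-1})z^{-1}-1.$$
Taking the mirror image replaces $a$ with $a^{-1}$. The Kauffman bracket is $\langle D\rangle=\Lambda_D(-A^3,A+A^{-1})$. Modulo the rules above, every two-string tangle is a linear combination of the two crossingless tangles and one single crossing. In particular, $\Lambda$ is unchanged by mutation of diagrams.

The {\em all-$A$ state graph} of $D$ has a vertex for each circle obtained by $A$-resolving every crossing, and an edge for each crossing. It is planar, being a minor of the plane graph formed by the circles and the traces of the crossings. The diagram is {\em $A$-adequate} if this graph has no loops, and {\em $B$-adequate} if its mirror image is $A$-adequate. A {\em bridge of length $b$} is an arc of $D$ that passes over $b$ crossings and under none. The next theorem is taken from \cite{Kid87, Thi88a, Thi88b}.

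\begin{theorem}[Kidwell, Thistlethwaite]
\label{theorem:KT}
Let $D$ be a diagram with $c$ crossings, and let $a^rz^s$ be a monomial with nonzero coefficient in $\Lambda_D$.
\begin{enumerate}
\item We have $|r|+s\leq c$ and $r+s\equiv c \pmod 2$.
\item If $D$ has a bridge of length $b$, then $s\leq c-b$.
\item If $D$ is not $A$-adequate, then $r+s\leq c-2$. If $D$ is not $B$-adequate, then $-r+s\leq c-2$.
\item If $D$ is prime, reduced, and alternating with $c\geq 2$, then the coefficient of $z^{c-1}$ in $\Lambda_D$ is a positive multiple of $a+a^{-1}$.
\end{enumerate}
\end{theorem}

Write $\Lambda_D=\sum u_{rs}a^rz^s$, and set
$$\varphi_D(t)=\sum_{r+s=c}u_{rs}t^r.$$
Thistlethwaite \cite{Thi88b} expressed $\varphi_D$ using Tutte polynomials. We need his result in terms of the chromatic polynomial $\chi$, and we include the short deduction.

\begin{lemma}[Thistlethwaite]
\label{lemma:Chromatic}
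If the all-$A$ state graph $H$ of $D$ has $n$ vertices, then
$$\varphi_D(1-k)=(-1)^{n-1}\chi_H(k)/k.$$
\end{lemma}
\begin{proof}
If $H$ has a loop, then both sides vanish. If $H$ has no edges, then $\Lambda_D=\delta^{n-1}$ and $\varphi_D(t)=(t-1)^{n-1}$, as required. Otherwise choose a crossing $x$. It joins two different state circles, so changing $x$ produces a diagram that is not $A$-adequate. Equation \ref{equation:Skein} and Theorem \ref{theorem:KT} give $\varphi_D=\varphi_{D_A}+\varphi_{D_B}$. The state graphs of $D_A$ and $D_B$ are $H-x$ and $H/x$, and the formula follows by induction from $\chi_H=\chi_{H-x}-\chi_{H/x}$.
\end{proof}

Graphs may have multiple edges, and parallel edges count as different paths. A graph is {\em $2$-connected} if it is connected, has at least two edges, and has no loops or cut vertices. Two edges of a $2$-connected graph are {\em in series} if they form an edge cut, or equivalently, in the plane case, if their duals are parallel.

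For a plane graph $G$, let $D(G)$ be the alternating diagram with checkerboard graph $G$ whose all-$A$ state graph is $G$. Thus $A$-resolving a crossing deletes its edge, and $B$-resolving it contracts its edge. Let $D(G,e)$ be obtained by changing the crossing at the edge $e$. Every connected almost alternating diagram has this form. The mirror image of $D(G,e)$ is $D(\overline{G},\overline{e})$, where $\overline{G}$ is the dual graph and $\overline{e}$ is dual to $e$. We denote the ends of $e$ by $u_1$ and $u_2$, and the faces on its two sides by $v_1$ and $v_2$.

The diagram $D(G,e)$ is {\em prime} if $G$ is $2$-connected. Following \cite{LS17}, a prime diagram $D(G,e)$ is {\em strongly reduced} if no edge is parallel to $e$ or in series with $e$. In that case $u_1$ and $u_2$ have degree at least three, so $G$ has at least five edges. If $e$ is a loop or a cut edge, or if it is parallel to or in series with another edge, then $D(G,e)$ represents an alternating link \cite[Section 3]{LS17}. If $e$ is neither a loop nor a cut edge, then the dealternator is a loop in both state graphs, so $D(G,e)$ is neither $A$-adequate nor $B$-adequate.

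Let $v$ be the number of vertices of $G$. Let $P$ be the number of common neighbors of $u_1$ and $u_2$ in $G$, and let $\overline{P}$ be the number of common neighbors of $v_1$ and $v_2$ in $\overline{G}$. The following theorem comes from \cite{Adams, DL18}, in the form given in \cite[Theorem 3.1]{LS17}.

\begin{theorem}[Adams et al.; Dasbach, Lowrance]
\label{theorem:DL}
If $D=D(G,e)$ is strongly reduced and has $c$ crossings, then its Jones polynomial has span at most $c-3$, and
$$\langle D\rangle=(-1)^v(P-1)A^{c+2v-8}+\text{terms of lower degree}.$$
\end{theorem}

\section{The degree of the Kauffman polynomial}
\label{section:Degree}

In this section, we determine when an almost alternating diagram attains Kidwell's bound, and we prove Theorem \ref{theorem:Tait}. If $G$ has $c$ edges, let $\lambda(G,e)\in\mathbb{Z}[a^{\pm1}]$ be the coefficient of $z^{c-3}$ in $\Lambda_{D(G,e)}$.

\begin{theorem}
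\label{theorem:Degree}
Let $G$ be a $2$-connected plane graph with $c\geq 4$ edges, and let $e$ be an edge of $G$. Then $\deg_z\Lambda_{D(G,e)}\leq c-3$ and
$$\lambda(G,e)=n(a+a^{-1})$$
for an integer $n\geq 0$. Moreover, $n>0$ if and only if $\max\{\kappa,\overline{\kappa}\}\geq 3$.
\end{theorem}

The proof is by deletion and contraction, and it uses two standard facts about a $2$-connected graph $G$ with at least three edges.
\begin{itemize}
\item For each edge $g$, at least one of $G-g$ and $G/g$ is $2$-connected. This is Tutte's lemma \cite[Theorem 4.3.1]{Oxl11}.
\item If $g$ is not in a $2$-connected subgraph $H$ but has both ends in $H$, then $G-g$ is $2$-connected. Indeed, $g$ is an ear by itself in an ear decomposition starting from $H$. We call $g$ a {\em chord} of $H$.
\end{itemize}

\begin{lemma}
\label{lemma:Base}
Theorem \ref{theorem:Degree} holds if $D(G,e)$ is not strongly reduced.
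\end{lemma}
\begin{proof}
By duality we may assume that $e$ is parallel to an edge $f$. Mutations move $e$ next to $f$, and a Reidemeister 2 move then shows that $\Lambda_{D(G,e)}=\Lambda_{D(G')}$, where $G'=G-e-f$. The graph $G'$ is connected and has $c-2\geq 2$ edges. If it is $2$-connected, then Theorem \ref{theorem:KT} shows that $\Lambda_{D(G')}$ has $z$-degree $c-3$, with leading coefficient a positive multiple of $a+a^{-1}$. Otherwise $D(G')$ is a connected sum of two diagrams with crossings, and its $z$-degree is at most $c-4$.

Every path from $v_1$ to $v_2$ in $\overline{G}-\overline{e}$ uses $\overline{f}$, so $\overline{\kappa}\leq 1$. If $G'$ is $2$-connected, then $u_1$ and $u_2$ lie on a cycle of $G'$, and this cycle together with $f$ shows that $\kappa\geq 3$. Conversely, if $\kappa\geq 3$, then $u_1$ and $u_2$ lie on a cycle of $G'$. Both $e$ and $f$ are chords of this cycle, so $G'$ is $2$-connected.
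\end{proof}

Now suppose that $D=D(G,e)$ is prime and strongly reduced. The arcs of $D$ between consecutive crossings correspond to the {\em corners} of $G$, that is, to incident pairs consisting of a vertex and a face. If an edge has ends $x,x'$ and sides $y,y'$, then one strand through its crossing joins the corners $(x,y)$ and $(x',y')$.

Label the faces so that the overstrand at $e$ joins $(u_1,v_1)$ to $(u_2,v_2)$. Let $f_0$ and $f$ be the edges other than $e$ at these two corners, respectively. Let $w$ be the end of $f$ other than $u_2$, and let $\overline{w}$ be the side of $f$ other than $v_2$. Finally, let $g$ be the edge other than $f$ at the corner $(w,\overline{w})$. Thus the overstrand at $e$ meets the crossings $f_0,e,f,g$ in that order.

Since $D$ is strongly reduced, $w\notin\{u_1,u_2\}$ and $\overline{w}\notin\{v_1,v_2\}$. Hence $f\neq f_0$ and $g\neq e$. Because $D(G)$ is alternating, the strand in $D$ passes over at $f_0$, $e$, and $f$, and under at $g$. We also have $g\neq f_0$. Otherwise $f_0$ would have ends $u_1,w$ and sides $v_1,\overline{w}$, and the passage under $g$ would be the same as the passage over $f_0$. Therefore the four crossings are distinct.

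In particular, $D$ has a bridge of length three. It follows that
\begin{equation}
\label{equation:Bound}
\deg_z\Lambda_{D(G,e)}\leq c-3
\end{equation}
for every $2$-connected graph $G$ with $c\geq 3$ edges. The strongly reduced case is Theorem \ref{theorem:KT}(2), the other cases with $c\geq 4$ are Lemma \ref{lemma:Base}, and for $c=3$ we have $\Lambda=a^{\pm1}$.

\begin{lemma}
\label{lemma:Recursion}
If $D(G,e)$ is prime and strongly reduced, then $\lambda(G,e)$ is the sum of $\lambda(G',e)$ over those $G'\in\{G-g,\,G/g\}$ that are $2$-connected.
\end{lemma}
\begin{proof}
As in Kidwell's argument \cite{Kid87}, apply the skein relation at the end of the bridge. Changing the crossing $g$ creates a bridge of length at least four, so the changed diagram has $z$-degree at most $c-4$. Equation \ref{equation:Skein} gives
$$\lambda(G,e)=\lambda(G-g,e)+\lambda(G/g,e).$$

Let $G'\in\{G-g,G/g\}$ fail to be $2$-connected, and let $G_0$ be its block containing $e$. We claim that $G_0$ has $c_0\geq 3$ edges. By duality, it suffices to consider $G'=G-g$. The block $G_0$ is not a loop or a $2$-cycle, since $G$ has no loops and no edge parallel to $e$. It is not a cut edge, since $e$ and $g$ are not in series. This proves the claim.

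The diagram $D(G',e)$ is a connected sum of $D(G_0,e)$ and diagrams having a total of $m=c-1-c_0\geq 1$ crossings. By Inequality \ref{equation:Bound} and Theorem \ref{theorem:KT}(2), its $z$-degree is at most $(c_0-3)+(m-1)=c-5$. Since $G'$ has $c-1$ edges, $\lambda(G',e)=0$.
\end{proof}

\begin{lemma}
\label{lemma:Paths}
Let $D(G,e)$ be prime and strongly reduced. Then $\kappa(G,e)\geq 3$ if and only if some $G'\in\{G-g,\,G/g\}$ is $2$-connected and has $\kappa(G',e)\geq 3$. The same statement holds for $\overline{\kappa}$.
\end{lemma}
\begin{proof}
The description of $f$ and $g$ by corners is self-dual, so it suffices to treat $\kappa$.

Suppose that $\kappa(G,e)\geq 3$. Let $H$ be the union of $e$ and three internally disjoint paths from $u_1$ to $u_2$ in $G-e$. Each path has length at least two, so $H$ is simple and $2$-connected. If $g$ has an end outside $H$, then both $G-g$ and $G/g$ contain a copy of $H$, and one of them is $2$-connected. If $g$ is a chord of $H$, then $G-g$ is $2$-connected and contains $H$.

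It remains to consider an edge $g=xy$ on one of the three paths. If $G/g$ is $2$-connected, then the images of the paths show that $\kappa(G/g,e)\geq 3$. Otherwise $G-g$ is $2$-connected, and either $g$ has a parallel edge or $G-\{x,y\}$ is disconnected. In the first case, replace $g$ in its path by the parallel edge. In the second case, $H-\{x,y\}$ is connected, so some component of $G-\{x,y\}$ is disjoint from $H$. This component has both $x$ and $y$ as neighbors, and we replace $g$ by a path through it. In both cases $\kappa(G-g,e)\geq 3$.

Conversely, suppose that $G'$ is $2$-connected and $\kappa(G',e)\geq 3$. The conclusion is clear if $G'=G-g$, so let $G'=G/g$ and write $g=wx$. If $x\notin\{u_1,u_2\}$, then internally disjoint paths in $G'$ lift to internally disjoint paths in $G$. We cannot have $x=u_2$, since $f$ would then be a loop in $G'$.

If $x=u_1$, then $e$, $f$, and $g$ form a triangle. Let $\Delta$ be the disk that it bounds on the side of $v_2$. The corner $(u_2,v_2)$ shows that no edge at $u_2$ enters the interior of $\Delta$, and the corner $(w,\overline{w})$ shows that no edge at $w$ leaves $\Delta$. Thus the edges in the interior of $\Delta$ meet the rest of $G$ only at $u_1$ and $w$. These vertices are identified in the $2$-connected graph $G'$, so there are no such edges. Hence $w$ has degree two, and $\kappa(G,e)=\kappa(G',e)$.
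\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Degree}]
The degree bound is Inequality \ref{equation:Bound}. For the other claims, use induction on $c$. By Lemma \ref{lemma:Base}, we may assume that $D(G,e)$ is strongly reduced, and then $c\geq 5$. Lemma \ref{lemma:Recursion} expresses $\lambda(G,e)$ as a sum of nonnegative multiples of $a+a^{-1}$. The sum is nonzero if and only if some $2$-connected $G'\in\{G-g,G/g\}$ has $\max\{\kappa,\overline{\kappa}\}\geq 3$. By Lemma \ref{lemma:Paths}, this happens if and only if $G$ has $\max\{\kappa,\overline{\kappa}\}\geq 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Tait}]
By Theorem \ref{theorem:Degree}, the Kauffman polynomial of $L$ has $z$-degree $c-3$. Hence every diagram of $L$ has at least $c-2$ crossings. A reduced alternating diagram of $L$ would then give $\Span V_L(t)\geq c-2$ by \cite{Kau87, Mur87, Thi87}, contrary to Theorem \ref{theorem:DL}. Therefore $L$ is non-alternating.

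Every non-alternating diagram has a bridge of length two. Indeed, if no two overpasses are consecutive, then no component has more overpasses than underpasses. The totals agree, so every component alternates. Theorem \ref{theorem:KT}(2) now gives $c(L)\geq c-1$, which proves (1).

Let $D'$ be an almost alternating diagram of $L$. Since $L$ is non-alternating, the edge at its dealternator is neither a loop nor a cut edge, and it has no parallel edge. As above, the dealternator and its two neighbors along the overstrand are distinct, so they form a bridge of length three. Thus $D'$ has at least $c$ crossings, which proves (2).

Suppose that $D'$ has exactly $c$ crossings, and let $m=w(D')-w(D)$. Then $\Lambda_{D'}=a^m\Lambda_D$ contains the monomials $a^{m\pm1}z^{c-3}$. Since $D'$ is neither $A$-adequate nor $B$-adequate, Theorem \ref{theorem:KT}(3) gives $|m|+1+(c-3)\leq c-2$. Hence $m=0$, which proves (3).
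\end{proof}

The next lemma shows that the hypothesis of Theorem \ref{theorem:Tait} can often be read from the regions at the dealternator.

\begin{lemma}
\label{lemma:Triangle}
Suppose that $G$ is simple and $3$-connected and that none of the four regions of $D(G,e)$ at the dealternator is a triangle. Then $\max\{\kappa,\overline{\kappa}\}\geq 3$.
\end{lemma}
\begin{proof}
The graph $\overline{G}$ is also simple and $3$-connected, so $\kappa$ and $\overline{\kappa}$ are at least two. Suppose that both equal two. By Menger's theorem, two vertices $x_1,x_2$ minimally separate $u_1$ from $u_2$ in $G-e$. By planarity, there is a simple closed curve through the dealternator that visits regions $v_1,x_1,y,x_2,v_2$ in order, where $y$ is a face of $G$. Dually, there is such a curve visiting regions $u_1,y_1,x,y_2,u_2$, where $x$ is a vertex of $G$ and $y_1,y_2$ are faces other than $v_1,v_2$.

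The two curves cross at the dealternator, so they also share a region. Thus $x\in\{x_1,x_2\}$ or $y\in\{y_1,y_2\}$. By symmetry and duality, assume that $x=x_1$. Then $u_1$ and $x$ lie on both $v_1$ and $y_1$, while $u_2$ and $x$ lie on both $v_1$ and $y_2$. Two faces of a simple $3$-connected plane graph that share two vertices share an edge joining them. Therefore $v_1$ is a triangle, a contradiction.
\end{proof}

\begin{example}
\label{example:Pretzel}
Let $G-e$ consist of three internally disjoint paths of length three from $u_1$ to $u_2$. Up to mirror image, $D(G,e)$ is the ten crossing diagram of the pretzel link $P(3,3,3,-1)$, and $\kappa=3$. The rational tangle $\frac13-1=-\frac23$ can be drawn with three crossings, so the link has a nine crossing diagram. By Theorem \ref{theorem:Tait}, its crossing number is nine and all of its almost alternating diagrams have at least ten crossings.
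\end{example}

\section{Minimality of almost alternating diagrams}
\label{section:Minimal}

In this section, we rule out diagrams with one crossing fewer and prove Theorem \ref{theorem:Minimal}. Throughout, $D=D(G,e)$ is a prime, strongly reduced diagram of a link $L$ with $c$ crossings. Writing $\Lambda_D=\sum u_{rs}a^rz^s$, we set
$$\psi_D(t)=\sum_{r+s=c-2}u_{rs}t^{r+1}.$$

\begin{lemma}
\label{lemma:Smaller}
Suppose that $\max\{\kappa,\overline{\kappa}\}\geq 3$ and that $D'$ is a diagram of $L$ with $c-1$ crossings. Then one of the following holds.
\begin{enumerate}
\item The diagram $D'$ is $A$-adequate, $\varphi_{D'}=\psi_D$, and $P\leq 1$.
\item The diagram $D'$ is $B$-adequate, and $\overline{P}\leq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Lambda_{D'}=a^m\Lambda_D$, where $m=w(D')-w(D)$ is odd. By Theorem \ref{theorem:Degree}, $\Lambda_{D'}$ contains the monomials $a^{m\pm1}z^{c-3}$. Theorem \ref{theorem:KT}(1) gives $|m|+1+(c-3)\leq c-1$, so $m=\pm1$.

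Suppose that $m=1$. Then $\varphi_{D'}=\psi_D$, and this polynomial is nonzero because of the monomial $a^2z^{c-3}$. Hence $D'$ is $A$-adequate. If its all-$A$ state has $n$ circles, then the top term of $\langle D'\rangle$ is
$$(-1)^{n-1}A^{(c-1)+2n-2}$$
by \cite{LT88}. On the other hand, $\langle D'\rangle=-A^3\langle D\rangle$. If $P\neq 1$, then Theorem \ref{theorem:DL} shows that the top term is
$$(-1)^{v+1}(P-1)A^{c+2v-5}.$$
The exponents give $n=v-1$, and then the coefficients give $P=0$. Thus (1) holds. If $m=-1$, then the same argument for the mirror images gives (2).
\end{proof}

We next compute $\psi_D$ when $G-e$ has a cut vertex. Define
$$X_D(k)=\chi_{G-e}(k)-(k-1)\chi_{G/e}(k).$$

\begin{theorem}
\label{theorem:Formula}
If $\kappa=1$, then $\psi_D(1-k)=(-1)^vX_D(k)/k$.
\end{theorem}
\begin{proof}
A connected plane graph with two distinct {\em terminal} vertices on a common face determines an alternating two-string tangle $R$. Let $O$, $I$, and $E$ be the tangles given by two isolated terminals, two identified terminals, and one edge joining the terminals. Write
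$$R=\alpha O+\beta I+\gamma E$$
with $\alpha,\beta,\gamma\in\mathbb{Z}[a^{\pm1},z^{\pm1}]$. We close $R$ in three ways: by leaving the terminals apart, by identifying them, and by joining them with a changed crossing. Call the resulting diagrams $R_0$, $R_1$, and $R_2$. Evaluating these closures on $O$, $I$, and $E$ gives
\begin{equation}
\label{equation:Closures}
\begin{aligned}
\Lambda_{R_0}&=\delta\alpha+\beta+a\gamma,\\
\Lambda_{R_1}&=\alpha+\delta\beta+a^{-1}\gamma,\\
\Lambda_{R_2}&=a^{-1}\alpha+a\beta+\delta\gamma.
\end{aligned}
\end{equation}

Substitute $a=tz$ and put $\epsilon=z^{-2}$, so that $\delta=t-1+\epsilon/t$. If $R$ has $m$ crossings, then Equation \ref{equation:Closures} becomes
$$
\begin{pmatrix} \delta & 1 & t\\ 1 & \delta & \epsilon/t\\ \epsilon/t & t & \epsilon\delta\end{pmatrix}
\begin{pmatrix} z^{-m}\alpha\\ z^{-m}\beta\\ z^{1-m}\gamma\end{pmatrix}
=
\begin{pmatrix} z^{-m}\Lambda_{R_0}\\ z^{-m}\Lambda_{R_1}\\ z^{-m-1}\Lambda_{R_2}\end{pmatrix}.
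$$
By Theorem \ref{theorem:KT}(1), the entries on the right lie in $\mathbb{Z}[t^{\pm1}][\epsilon]$. At $\epsilon=0$ they equal $\varphi_{R_0}$, $\varphi_{R_1}$, and $0$, the last because $R_2$ is not $A$-adequate. The determinant of the matrix at $\epsilon=0$ is $t^2$, so the matrix is invertible over $\mathbb{Z}[t^{\pm1}][[\epsilon]]$. The three unknowns therefore lie in this ring. Setting $\epsilon=0$, we find that
\begin{equation}
\label{equation:Orders}
\alpha=z^m(\alpha^*+\mathcal{O}(\epsilon)),\qquad
\beta=z^m\mathcal{O}(\epsilon),\qquad
\gamma=z^{m-1}(\gamma^*+\mathcal{O}(\epsilon)),
\end{equation}
where $\alpha^*,\gamma^*\in\mathbb{Z}[t^{\pm1}]$ satisfy
\begin{equation}
\label{equation:Leading}
\alpha^*=\varphi_{R_1}\qquad\text{and}\qquad (t-1)\alpha^*+t\gamma^*=\varphi_{R_0}.
\end{equation}

Now let $R$ be the tangle of $G-e$ with terminals $u_1$ and $u_2$. Then $m=c-1$, $R_0=D(G-e)$, $R_1=D(G/e)$, and $R_2=D$. Since $\kappa=1$, the graph $G-e$ is the series composition of two graphs with terminals. Use the subscripts $1$ and $2$ for the coefficients of their tangles.

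Under series composition, $I$ is the identity, $OO=\delta O$, and $OE=EO=aO$. The changed crossing $z(O+I)-E$ is inverse to $E$, so $EE=azO+zE-I$. Consequently,
$$\beta=\beta_1\beta_2-\gamma_1\gamma_2\qquad\text{and}\qquad \gamma=\beta_1\gamma_2+\gamma_1\beta_2+z\gamma_1\gamma_2.$$
Applying Equation \ref{equation:Orders} to the two factors gives $\gamma^*=\gamma_1^*\gamma_2^*$ and
$$\beta=z^{m-2}(-\gamma^*+\mathcal{O}(\epsilon)).$$
The last line of Equation \ref{equation:Closures} now reads
$$\Lambda_D=z^{c-2}\bigl(t^{-1}\alpha^*-t\gamma^*+(t-1)\gamma^*+\mathcal{O}(\epsilon)\bigr).$$
Hence $\psi_D=\alpha^*-t\gamma^*$. By Equation \ref{equation:Leading},
$$\psi_D=t\,\varphi_{D(G/e)}-\varphi_{D(G-e)}.$$
The graphs $G/e$ and $G-e$ have $v-1$ and $v$ vertices respectively, and Lemma \ref{lemma:Chromatic} completes the proof.
\end{proof}

\begin{theorem}
\label{theorem:Criterion}
Suppose that $\kappa=1$, $\overline{\kappa}\geq 3$, and $\overline{P}\geq 2$. If $X_D$ is not the chromatic polynomial of a loopless planar graph, then $L$ is almost alternating and $D$ is minimal. In particular, this conclusion holds if $X_D(3)<0$ or $X_D(4)\leq 0$.
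\end{theorem}
\begin{proof}
By Theorem \ref{theorem:Tait}, $L$ is almost alternating, and if $D$ is not minimal, then $L$ has a diagram $D'$ with $c-1$ crossings. Since $\overline{P}\geq 2$, Lemma \ref{lemma:Smaller} shows that $D'$ is $A$-adequate and $\varphi_{D'}=\psi_D$. Its all-$A$ state graph $H$ is loopless and planar. Lemma \ref{lemma:Chromatic} and Theorem \ref{theorem:Formula} give $X_D=\pm\chi_H$.

Every path from $u_1$ to $u_2$ in $G-e$ crosses each of three internally disjoint paths from $v_1$ to $v_2$ in $\overline{G}-\overline{e}$. Thus $u_1$ and $u_2$ are at distance at least three in $G-e$. It follows that $G-e$ and $G/e$ have the same number $j$ of adjacent pairs of vertices. Therefore
\begin{align*}
X_D(k)&=(k^v-jk^{v-1}+\cdots)-(k-1)(k^{v-1}-jk^{v-2}+\cdots)\\
&=k^{v-1}+\text{terms of lower degree}.
\end{align*}
Hence $X_D=\chi_H$, contrary to the hypothesis. For the last statement, note that $\chi_H(3)\geq 0$ for every graph, and $\chi_H(4)>0$ for every loopless planar graph by the Four Color Theorem \cite{AH77, RSST97}.
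\end{proof}

The condition $X_D(4)\leq 0$ says that at least one third of the proper $4$-colorings of $G-e$ give $u_1$ and $u_2$ the same color. The graph $G_{13}$ in Figure \ref{figure:Graph} attains this proportion exactly.

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick]
\coordinate (u1) at (0,0);
\coordinate (p) at (1.5,.9);
\coordinate (q) at (1.5,-.9);
\coordinate (x) at (3,0);
\coordinate (pp) at (4.5,.9);
\coordinate (qq) at (4.5,-.9);
\coordinate (u2) at (6,0);
\draw (u1) to[bend left=15] (p);
\draw (u1) to[bend right=15] (p);
\draw (pp) to[bend left=15] (u2);
\draw (pp) to[bend right=15] (u2);
\draw (u1) -- (q) -- (x) -- (qq) -- (u2);
\draw (q) -- (p) -- (x) -- (pp) -- (qq);
\draw[dashed] (u1) .. controls (0,-2.6) and (6,-2.6) .. (u2);
\foreach \n in {u1,p,q,x,pp,qq,u2} \fill (\n) circle (.08);
\draw (u1) node[left]{$u_1$};
\draw (u2) node[right]{$u_2$};
\draw (p) node[above]{$p$};
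\draw (q) node[below]{$q$};
\draw (x) node[above]{$x$};
\draw (pp) node[above]{$p'$};
\draw (qq) node[below]{$q'$};
\draw (3,-1.95) node[above]{$e$};
\end{tikzpicture}
\caption{The graph $G_{13}$. Its edges are $u_1p$ (twice), $u_1q$, $pq$, $px$, $qx$, $xp'$, $xq'$, $p'q'$, $p'u_2$ (twice), $q'u_2$, and the dealternator $e=u_1u_2$.}
\label{figure:Graph}
\end{figure}

\begin{proof}[Proof of Theorem \ref{theorem:Minimal}]
We consider three kinds of graph $G$, each containing $G_{13}$ and its edge $e$.
\begin{itemize}
\item The first is $G_{13}$ itself.
\item The second is the graph $G_{14}$ obtained by doubling the edge $u_1q$.
\item For the third, let $H$ be a $2$-connected plane graph with $n$ edges, and let $h$ be an edge of $H$. Draw $H-h$ in the face $pqx$ of $G_{13}$, identifying the ends of $h$ with $p$ and $q$. Call the result $G_H$.
\end{itemize}
Every prime, reduced, alternating diagram is $D(H)$ for such a graph $H$. The diagram $D(G_H,e)$ has $n+12$ crossings. It is obtained from $D(H)$ by replacing the crossing $h$ with the thirteen crossing tangle given by $(G_{13},e)$ with terminals $p$ and $q$.

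In each case $G$ is $2$-connected, and $D=D(G,e)$ is strongly reduced. The vertex $x$ separates $u_1$ from $u_2$ in $G-e$, so $\kappa=1$. Consider the following four edge cuts of $G-e$: the edges at $u_1$, the pair $\{px,qx\}$, the pair $\{xp',xq'\}$, and the edges at $u_2$. They are dual to four internally disjoint paths from $v_1$ to $v_2$, and the middle two paths have length two. Hence $\overline{\kappa}\geq 4$ and $\overline{P}\geq 2$.

We now count proper $4$-colorings, for which multiple edges are irrelevant. Given colors on $u_1$ and $x$, there are six ways to color $p$ and $q$ if the given colors agree, and two ways if they differ. The same holds for $p'$ and $q'$, given colors on $x$ and $u_2$. If $G=G_H$, let $\nu$ be the number of proper $4$-colorings of $H$ with two prescribed distinct colors on the ends of $h$. In the other cases let $\nu=1$. Then
\begin{align*}
\chi_{G-e}(4)&=4(6+3\cdot 2)^2\nu=576\nu,\\
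\chi_{G/e}(4)&=4(6^2+3\cdot 2^2)\nu=192\nu.
\end{align*}
Thus $X_D(4)=0$. By Theorem \ref{theorem:Criterion}, $D$ is a minimal diagram of an almost alternating link. This proves the second statement of the theorem.

It remains to find knots among these links. A connected diagram represents a knot exactly when its checkerboard graph has an odd number of spanning trees. Let $\tau$ denote this number. Suppose that the two halves of $G-e$ have $\tau_1$ and $\tau_2$ spanning trees, and that they have $\tau_1'$ and $\tau_2'$ spanning trees after their terminals are identified. Then
$$\tau(G)=\tau(G-e)+\tau(G/e)=\tau_1\tau_2+\tau_1\tau_2'+\tau_1'\tau_2.$$
For $G_{13}$, $G_{14}$, and $G_{13}/pq$, the pair $(\tau_1,\tau_1')$ is $(13,11)$, $(20,15)$, and $(6,5)$ respectively, while $(\tau_2,\tau_2')=(13,11)$ in all three cases. Therefore
$$\tau(G_{13})=455,\qquad \tau(G_{14})=675,\qquad \tau(G_{13}/pq)=209.$$
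In particular, $G_{13}$ and $G_{14}$ give knots with thirteen and fourteen crossings. Furthermore,
$$\tau(G_H)=209\,\tau(H-h)+455\,\tau(H/h)\equiv\tau(H)\pmod 2.$$
Thus $D(G_H,e)$ is a knot diagram whenever $D(H)$ is. Prime, reduced, alternating knot diagrams exist with every number $n\geq 3$ of crossings, and they supply an example for each $c=n+12\geq 15$.
\end{proof}

\end{document}
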